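# The Duality of Computation as Complementation: a Short Proof of Miquey's Tripos Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquey introduced disjunctive and conjunctive algebras to describe the call-by-name and call-by-value models of classical realizability. He proved that a disjunctive algebra and its conjunctive dual induce isomorphic triposes. His development builds the two triposes separately, each through an interpretation of the λ-calculus.

We give a proof from the definitions which builds a single tripos and uses no λ-terms. The fibres of the disjunctive tripos are Boolean algebras, and the conjunctive construction returns the same fibres with their order reversed. The isomorphism is then complementation. The argument also shows that every conjunctive algebra induces a tripos, which Miquey proved for classical separators.

## 1 Introduction

Griffin's typing of control operators [6] gave classical proofs a computational meaning, from which Krivine's realizability [8] extracts models of classical theories. In the presence of control, the order of evaluation matters. The two standard choices, call-by-name and call-by-value, are exchanged by a symmetry between programs and their contexts [4, 13]. One expects this symmetry to be visible in the models.

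**Algebras for classical realizability.** Streicher [14] placed Krivine's models within the theory of triposes [7]. Miquel then obtained both realizability and forcing triposes from his *implicative algebras* [10], and showed that these account for all triposes over **Set** [11]. More recently, Lucquin, Pellissier and Seiller developed a linear version of these algebras [9], while Castro, Cohen, Grunfeld and Miquey studied the morphisms of triposes induced by a change of computational effect [3].

**The duality theorem.** In [12], Miquey associates *disjunctive algebras* with call-by-name and *conjunctive algebras* with call-by-value. His main result states that negation is an isomorphism between the triposes of a disjunctive algebra and of its dual. We know of no proof other than his, which has three stages.

1. The combinators **k**, **s** and **cc** are derived in disjunctive algebras, so that Miquel's tripos theorem applies.
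2. The λ-calculus is interpreted anew in conjunctive algebras, where β-reduction holds up to double negation. The tripos axioms are then checked a second time, using combinatory completeness.
3. The two sides are compared through the equivalence $a\vdash_{\bar S}b\iff\neg a\vdash_S\neg b$, established in Coq.

**Reversing the fibres.** Read up to contraposition, this last equivalence says that each entailment is the converse of the other. We prove this directly for arbitrary families, by one application of De Morgan's law. The computation requires no prior knowledge of the conjunctive logic, so the second stage disappears. The first stage is replaced by an elementary proof that the fibres are Boolean algebras. After that, the universal quantifier is the only one to construct.

**Outline of the paper.** Section 2 constructs the disjunctive tripos. Section 3 recalls the conjunctive definitions. Section 4 proves the duality theorem and extends it to non-classical separators.

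*The central argument is in Section 4, and the three verifications it relies on are written in full in the appendices. The definitions are those of [12]. No result from the literature is assumed.*

## 2 The negative side: disjunctive algebras

### 2.1 Disjunctive structures and separators

The primitive connectives on this side are a disjunction and a negation, and meets play the role of universal quantification.

**Definition 1 (Disjunctive structure).** A *disjunctive structure* is a complete lattice $(A,\preccurlyeq)$ with a monotone binary operation ⅋ and an antitone unary operation $\neg$ such that, for all $a\in A$ and $B\subseteq A$,

$$a\mathbin{⅋}\bigwedge B=\bigwedge_{b\in B}(a\mathbin{⅋}b),\qquad \Big(\bigwedge B\Big)\mathbin{⅋}a=\bigwedge_{b\in B}(b\mathbin{⅋}a),\tag{1}$$

$$\neg\bigwedge B=\bigvee_{b\in B}\neg b.\tag{2}$$

We set $a\to b:=\neg a\mathbin{⅋}b$. This arrow is antitone in $a$, monotone in $b$, and preserves meets in $b$. Consider the following five expressions, a variant of the propositional axioms of Whitehead and Russell [15]:

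$$\begin{aligned}
\sigma_1&:=(a\mathbin{⅋}a)\to a, & \sigma_4&:=(a\to b)\to\big((c\mathbin{⅋}a)\to(c\mathbin{⅋}b)\big),\\
\sigma_2&:=a\to(a\mathbin{⅋}b), & \sigma_5&:=\big(a\mathbin{⅋}(b\mathbin{⅋}c)\big)\to\big((a\mathbin{⅋}b)\mathbin{⅋}c\big).\\
\sigma_3&:=(a\mathbin{⅋}b)\to(b\mathbin{⅋}a),\qquad
\end{aligned}$$

The *disjunctive combinators* are the elements $s_k:=\bigwedge_{a,b,c\in A}\sigma_k$.

**Definition 2 (Separator).** A *separator* of $A$ is an upward closed set $S\subseteq A$ which contains $s_1,\dots,s_5$ and is closed under modus ponens: $a\to b\in S$ and $a\in S$ imply $b\in S$. The pair $(A,S)$ is a *disjunctive algebra*.

**Example 3.** A complete Boolean algebra is a disjunctive structure under binary join and complement. Each of its filters is a separator.

### 2.2 Internal logic

Let $(A,S)$ be a disjunctive algebra and $I$ a set. The connectives act pointwise on $A^I$. The *uniform separator* is

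$$S[I]:=\{a\in A^I:\exists s\in S\ \forall i\in I,\ s\preccurlyeq a_i\}=\Big\{a\in A^I:\bigwedge_{i\in I}a_i\in S\Big\}.$$

We write $a\vdash_{S[I]}b$ when $a\to b\in S[I]$. The quotient of $A^I$ by mutual entailment is denoted by $A^I/S[I]$, the class of $a$ by $[a]$, and the induced order by $\le$. The symbols $\vee,\wedge,0,1$ will refer to this quotient, whereas $\bigwedge,\bigvee$ always refer to the lattice $A$.

The first four axioms make ⅋ a binary join for entailment. The definition of entailment then forces $\neg$ to be a complement.

**Proposition 4 (Boolean algebra).** *The relation $\vdash_{S[I]}$ is a preorder, and $A^I/S[I]$ is a Boolean algebra in which*

$$[a]\vee[b]=[a\mathbin{⅋}b],\qquad \neg[a]=[\neg a],\qquad [a]=1\iff a\in S[I].$$

The proof is in Appendix A.1. When $I$ is a singleton, we write $A/S$ for this algebra.

### 2.3 The disjunctive tripos

Let **HA** be the category of Heyting algebras. The operations of a Heyting algebra are determined by its order, so an order isomorphism between Heyting algebras is an isomorphism in **HA**.

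**Definition 5 (Tripos).** A *tripos* is a functor $\mathcal T:\mathbf{Set}^{op}\to\mathbf{HA}$ with the following properties.

1. *Quantifiers.* For each projection $\pi:I\times K\to I$, the map $\mathcal T(\pi)$ has a left and a right adjoint. Both are natural in $I$ (the Beck–Chevalley condition).
2. *Equality.* For each diagonal $\delta:I\to I\times I$, there is $e_I\in\mathcal T(I\times I)$ such that $e_I\le x\iff 1\le\mathcal T(\delta)(x)$ for all $x$.
3. *Generic predicate.* There are a set $P$ and an element $\mathrm{tr}\in\mathcal T(P)$ such that every element of every $\mathcal T(I)$ equals $\mathcal T(\chi)(\mathrm{tr})$ for some $\chi:I\to P$.

An *isomorphism of triposes* is a natural isomorphism of such functors.

In our case meets provide the universal quantifier. Since the fibres are Boolean, the existential quantifier and equality follow formally (Appendix A.2).

**Theorem 6 (Disjunctive tripos).** *The assignments*

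$$\mathcal T_S(I):=A^I/S[I],\qquad \mathcal T_S(f)[a]:=[a\circ f]\quad(f:J\to I)$$

*define a tripos.*

## 3 The positive side: conjunctive algebras

### 3.1 Conjunctive structures

To keep the two sides apart, we write $\sqsubseteq$, $\inf$ and $\sup$ for the order, meets and joins of a conjunctive structure.

**Definition 7 (Conjunctive structure).** A *conjunctive structure* is a complete lattice $(C,\sqsubseteq)$ with a monotone binary operation $\otimes$ and an antitone unary operation $\neg$. The operation $\otimes$ must preserve arbitrary joins in each argument, and $\neg\sup B=\inf_{b\in B}\neg b$ must hold for all $B\subseteq C$.

This is Definition 1 for the opposite order. Hence a disjunctive structure $A$ has a *dual* conjunctive structure $\bar A$, with the same elements and the same negation, in which

$$a\sqsubseteq b\iff b\preccurlyeq a,\qquad a\otimes b=a\mathbin{⅋}b,\qquad \inf=\bigvee,\qquad\sup=\bigwedge.$$

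Every conjunctive structure is of this form.

### 3.2 Conjunctive algebras

Let $\bar\sigma_k$ be obtained from $\sigma_k$ by unfolding each arrow $x\to y$ into $\neg x\mathbin{⅋}y$ and then writing $\otimes$ for ⅋. For instance, $\bar\sigma_1=\neg(a\otimes a)\otimes a$. The five *conjunctive combinators* of [12, §4.3] are

$$t_k:=\inf_{a,b,c\in C}\neg\bar\sigma_k.$$

The next definition is credited to Miquel in [12].

**Definition 8 (Separator).** A *separator* of $C$ is a set $R\subseteq C$ such that:

1. $R$ is upward closed for $\sqsubseteq$;
2. $t_1,\dots,t_5\in R$;
3. $\neg(a\otimes b)\in R$ and $a\in R$ imply $\neg b\in R$;
4. $a\in R$ and $b\in R$ imply $a\otimes b\in R$.

The pair $(C,R)$ is a *conjunctive algebra*. It is *classical* if $\neg\neg a\in R$ implies $a\in R$.

The arrow on this side is $\neg(a\otimes\neg b)$, and the uniform separator $R[I]$ consists of the families with a lower bound in $R$. Entailment between $a,b\in C^I$ is therefore given by

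$$a\vdash_{R[I]}b\iff\inf_{i\in I}\neg(a_i\otimes\neg b_i)\in R.\tag{3}$$

As before, we put $\bar{\mathcal T}_R(I):=C^I/R[I]$ and $\bar{\mathcal T}_R(f)[a]:=[a\circ f]$. The duality will show that these are well defined and form a tripos.

## 4 The duality of computation, by complementation

Fix a disjunctive structure $A$. For $X\subseteq A$, write $\neg^{-1}X:=\{a:\neg a\in X\}$. The *dual* of a disjunctive algebra $(A,S)$ is $(\bar A,\bar S)$, where $\bar S:=\neg^{-1}S$.

By Proposition 4, $S$ is the class $1$ of the Boolean algebra $A/S$, and $\bar S$ is its class $0$. The conjunctive axioms for $\bar S$ thus become elementary properties of $0$ (Appendix B).

**Proposition 9 (Dual separators).**

1. *If $S$ is a separator of $A$, then $\bar S$ is a classical separator of $\bar A$, and $S=\neg^{-1}\bar S$.*
2. *If $R$ is a separator of $\bar A$, then $\neg^{-1}R$ is a separator of $A$.*

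In both cases, the disjunctive separator is the preimage of the conjunctive one. This is all we need to compare the two entailments.

**Lemma 10 (Reversal).** *Let $S$ and $R$ be separators of $A$ and $\bar A$ respectively, with $S=\neg^{-1}R$. For every set $I$ and all $a,b\in A^I$,*

$$a\vdash_{R[I]}b\iff b\vdash_{S[I]}a.$$

*Proof.* By (2),

$$\inf_{i}\neg(a_i\otimes\neg b_i)=\bigvee_i\neg(a_i\mathbin{⅋}\neg b_i)=\neg\bigwedge_i(a_i\mathbin{⅋}\neg b_i).$$

Since $S=\neg^{-1}R$, this element lies in $R$ exactly when $a\mathbin{⅋}\neg b\in S[I]$. By Proposition 4, this means $[a]\vee\neg[b]=1$, that is, $[b]\le[a]$. ∎

**Remark 11 (Uniformity).** We do not claim that $\bar S[I]$ is the preimage of $S[I]$ under negation. Indeed, $c\in\bar S[I]$ means $\neg\bigvee_i c_i\in S$, whereas $\neg c\in S[I]$ means $\bigwedge_i\neg c_i\in S$. The law $\neg\bigvee_i c_i=\bigwedge_i\neg c_i$ is not an axiom, and adding it would leave only forcing triposes [12, §3.5]. The lemma avoids this law because the conjunctive arrow begins with a negation, which (2) moves outside the join.

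It remains to use the fact that a Boolean algebra is isomorphic to its opposite.

**Theorem 12 (Main result).** *Let $(A,S)$ be a disjunctive algebra. Its dual $(\bar A,\bar S)$ is a classical conjunctive algebra, $\mathcal T_S$ and $\bar{\mathcal T}_{\bar S}$ are triposes, and the maps*

$$\varphi_I:\ \bar A^I/\bar S[I]\longrightarrow A^I/S[I],\qquad[(a_i)_{i\in I}]\longmapsto[(\neg a_i)_{i\in I}]$$

*form an isomorphism of triposes.*

*Proof.* By Proposition 9(1), $R:=\bar S$ is a classical separator with $S=\neg^{-1}R$. By Lemma 10, $\vdash_{R[I]}$ is the converse of the preorder $\vdash_{S[I]}$. It is therefore a preorder with the same equivalence classes. So

$$\bar{\mathcal T}_R(I)=\mathcal T_S(I)^{op}\ \text{ as posets},\qquad\bar{\mathcal T}_R(f)=\mathcal T_S(f)\ \text{ as maps}.\tag{4}$$

By Proposition 4, $\varphi_I$ is the complementation of the Boolean algebra $\mathcal T_S(I)$. It is thus well defined, and it is an isomorphism of Boolean algebras $\mathcal T_S(I)^{op}\to\mathcal T_S(I)$. It is natural in $I$ because $(\neg a)\circ f=\neg(a\circ f)$.

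Hence $\bar{\mathcal T}_R$ is a functor to **HA**, naturally isomorphic to the tripos $\mathcal T_S$ of Theorem 6. The conditions of Definition 5 involve only the orders and the reindexing maps, so they pass to $\bar{\mathcal T}_R$ along $\varphi^{-1}$. ∎

By (4), $\otimes$ is the binary meet of the conjunctive tripos, $\sup$ is its existential quantifier and $\neg\sup\neg$ is its universal quantifier. These are the operations used in [12].

From its second sentence onwards, the proof used only the equation $S=\neg^{-1}R$. It therefore covers non-classical separators too. For these, the existence of the tripos is anticipated but not proved in [12, §4.4].

**Corollary 13 (Conjunctive tripos).** *Let $(\bar A,R)$ be any conjunctive algebra and let $S:=\neg^{-1}R$. Then $\bar{\mathcal T}_R$ is a tripos with Boolean fibres, isomorphic to $\mathcal T_S$ through negation. It is equal to the tripos of the classical separator $\{a:\neg\neg a\in R\}$.*

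*Proof.* By Proposition 9(2), $S$ is a separator, so the preceding proof applies to $R$. The classical separator in the statement is $\bar S$, and (4) holds for both $R$ and $\bar S$. ∎

## 5 Conclusion

### 5.1 One tripos, two orders

Dual algebras have the same predicates, the same equivalence between predicates and the same reindexing. They differ only in the direction of entailment. The table shows what this observation saves.

| Step | In [12] | Here |
|---|---|---|
| Disjunctive fibres | Derivation of **k**, **s**, **cc**, then the theory of implicative algebras | A semilattice argument |
| Disjunctive tripos | Miquel's theorem, with λ-terms for quantifiers and equality | One identity between meets |
| Conjunctive fibres and tripos | A second internal logic, a second interpretation of λ-terms, combinatory completeness, a second check of the axioms | Transport along $\varphi$ |
| Comparison | An equivalence for single elements, proved in Coq | Lemma 10, for all families |

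### 5.2 Future work

The last step of Lemma 10 only exchanges the two arguments of ⅋, for which $\sigma_3$ and modus ponens suffice. The reversal thus needs neither contraction ($\sigma_1$) nor weakening ($\sigma_2$). Whether it has a useful counterpart for the linear implicative algebras of [9] is a question we have not investigated.

## A Disjunctive algebras

### A.1 Internal logic

The following is a Lindenbaum–Tarski argument with familiar ingredients. Modus ponens for families and the preorder property are in [12], and the treatment of double negation follows [15]. Condition (6) below is the order dual of Frink's fourth postulate for Boolean algebras [5] (see also [2]).

**Proof of Proposition 4.** Write $F$ for $S[I]$ and $\vdash$ for $\vdash_{S[I]}$. The letters $a,b,c,d$ range over $A^I$.

*Axioms and modus ponens.* Every instance of $\sigma_k$ in $A^I$ belongs to $F$, since $s_k$ lies below all its components. Suppose that $a\to b$ and $a$ are in $F$, and let $u:=\bigwedge_i a_i\in S$. Then

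$$\bigwedge_i(a_i\to b_i)\ \preccurlyeq\ \bigwedge_i(u\to b_i)\ =\ u\to\bigwedge_i b_i.$$

The left side is in $S$, hence so is the right side, and so is $\bigwedge_i b_i$. Thus $F$ is closed under modus ponens.

*Joins.* By $\sigma_4$ and modus ponens,

$$a\vdash b\quad\text{implies}\quad c\mathbin{⅋}a\vdash c\mathbin{⅋}b.\tag{5}$$

For $c=\neg d$, the conclusion reads $(d\to a)\vdash(d\to b)$, so $\vdash$ is transitive by modus ponens. It is reflexive because $a\vdash a\mathbin{⅋}a\vdash a$, by $\sigma_2$ and $\sigma_1$.

By $\sigma_2$ and $\sigma_3$, we have $a\vdash a\mathbin{⅋}b$ and $b\vdash b\mathbin{⅋}a\vdash a\mathbin{⅋}b$. If $a\vdash c$ and $b\vdash c$, then (5), $\sigma_3$, (5) and $\sigma_1$ give in turn

$$a\mathbin{⅋}b\ \vdash\ a\mathbin{⅋}c\ \vdash\ c\mathbin{⅋}a\ \vdash\ c\mathbin{⅋}c\ \vdash\ c.$$

So $[a\mathbin{⅋}b]$ is the join of $[a]$ and $[b]$ in the quotient poset.

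*The top element.* The set $F$ is nonempty. Take any $b\in F$. For every $a$ we have $b\vdash\neg a\mathbin{⅋}b$, so $a\to b\in F$ by modus ponens. Thus $[b]$ is the greatest element $1$. Conversely, if $[c]=1$, then $b\vdash c$ and so $c\in F$. Hence $F$ is the class $1$, and the definition of entailment becomes

$$[a]\le[b]\iff[\neg a]\vee[b]=1.\tag{6}$$

*Negation.* By (6), $[\neg a]\vee[a]=1$ for all $a$. In particular $[\neg a]\vee[\neg\neg a]=1$, which by (6) gives $[a]\le[\neg\neg a]$. Applying this inequality to $\neg a$, we get

$$[\neg\neg\neg a]\vee[a]\ \ge\ [\neg a]\vee[a]=1.$$

So $[\neg\neg a]\le[a]$ by (6), and $[\neg\neg a]=[a]$. Using (6) twice more,

$$[\neg b]\le[\neg a]\iff[b]\vee[\neg a]=1\iff[a]\le[b].$$

Therefore $\neg[a]:=[\neg a]$ is a well-defined order-reversing involution of the quotient.

*Boolean structure.* Such an involution turns joins into meets. The quotient thus has meets $x\wedge y=\neg(\neg x\vee\neg y)$ and a least element $0=\neg1$. By (6),

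$$x\wedge y\le z\iff\neg x\vee\neg y\vee z=1\iff x\le\neg y\vee z.$$

It is therefore a Heyting algebra with implication $\neg y\vee z$. The pseudo-complement of $y$ is $\neg y\vee0=\neg y$. Since $y\vee\neg y=1$, the algebra is Boolean. ∎

Joins are automatically associative, so $\sigma_5$ was not needed. This agrees with Bernays' observation that the associativity axiom is redundant [1].

### A.2 The disjunctive tripos

The universal quantifier and the generic predicate below are the usual ones of realizability triposes [7, 10].

**Proof of Theorem 6.** Let $f:J\to I$ be any map, and write $f^*$ for $\mathcal T_S(f)$.

*Functoriality.* The map $a\mapsto a\circ f$ commutes with ⅋ and $\neg$, and sends $S[I]$ into $S[J]$. It therefore preserves entailment, so $f^*$ is well defined. By Proposition 4, $f^*$ preserves joins and complements. Hence it is a morphism of Boolean algebras, and so of Heyting algebras. Identities and composition are respected already on families.

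*Quantifiers.* For $b\in A^J$, define $\forall_f b\in A^I$ by $(\forall_f b)_i:=\bigwedge_{f(j)=i}b_j$. For $a\in A^I$, law (1) gives

$$\bigwedge_{j\in J}(a_{f(j)}\to b_j)=\bigwedge_{i\in I}\ \bigwedge_{f(j)=i}(a_i\to b_j)=\bigwedge_{i\in I}\big(a_i\to(\forall_f b)_i\big).$$

This covers the empty fibres of $f$, since (1) allows $B=\varnothing$. Hence

$$f^*[a]\le[b]\iff[a]\le[\forall_f b].$$

This shows that $[\forall_f b]$ depends only on $[b]$, and that $\forall_f$ is right adjoint to $f^*$. The map $\exists_f:=\neg\,\forall_f\,\neg$ is then left adjoint to $f^*$, because

$$\exists_f y\le x\iff\neg x\le\forall_f\neg y\iff\neg f^*x\le\neg y\iff y\le f^*x.$$

*Beck–Chevalley.* Let $g:I'\to I$, and let $\pi:I\times K\to I$ and $\pi':I'\times K\to I'$ be the projections. Both $g^*\circ\forall_\pi$ and $\forall_{\pi'}\circ(g\times\mathrm{id}_K)^*$ send $[b]$ to the class of $\big(\bigwedge_{k\in K}b_{g(i'),k}\big)_{i'\in I'}$. The corresponding equation for $\exists$ follows, since reindexing commutes with complements.

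*Equality.* Take $e_I:=\exists_\delta(1)$. The required equivalence is the adjunction between $\exists_\delta$ and $\delta^*$.

*Generic predicate.* Take $P:=A$ and $\mathrm{tr}:=[\mathrm{id}_A]$. A family $a\in A^I$ is a map $I\to A$, and $[a]=a^*(\mathrm{tr})$. ∎

## B The duality of computation

Both passages between separators are due to Miquey [12, §5]. The check of modus ponens in the second part follows his.

**Proof of Proposition 9.** In $\bar A$, the expression $\bar\sigma_k$ has the same value as $\sigma_k$ has in $A$. By (2),

$$t_k=\bigvee_{a,b,c\in A}\neg\sigma_k=\neg s_k.\tag{7}$$

*Part 1.* We compute in the Boolean algebra $A/S$. There $a\in S$ means $[a]=1$, and $a\in\bar S$ means $[a]=0$. The four conditions of Definition 8 hold as follows.

1. Suppose $[a]=0$ and $a\sqsubseteq b$, that is, $b\preccurlyeq a$. Then $b\to a$ lies above $b\to b\in S$, so $[b]\le[a]=0$.
2. By (7), $[t_k]=\neg[s_k]=\neg1=0$.
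3. If $\neg([a]\vee[b])=0$ and $[a]=0$, then $\neg[b]=0$.
4. If $[a]=[b]=0$, then $[a\otimes b]=0\vee0=0$.

Finally, $[\neg\neg a]=[a]$ shows both that $\bar S$ is classical and that $\neg^{-1}\bar S=\{a:\neg\neg a\in S\}=S$.

*Part 2.* Let $S:=\neg^{-1}R$. If $a\preccurlyeq b$, then $\neg a\sqsubseteq\neg b$, so $S$ is upward closed. By (7), it contains every $s_k$. If $a\to b\in S$ and $a\in S$, then $\neg(\neg a\otimes b)\in R$ and $\neg a\in R$. Condition 3 of Definition 8 gives $\neg b\in R$, that is, $b\in S$. ∎
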